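# Complete families of CMC surfaces in S³ from a Cauchy integral and a contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller, Heller and Traizet proved that, for large $g$, the Lawson surface $\xi_{1,g}$ deforms through embedded constant mean curvature (CMC) surfaces to a doubly covered great sphere. We give a short proof without loop groups or monodromy. It rests on one linear estimate that is uniform up to the degenerate ends of the family. The method also gives the term $\frac94\zeta(3)$ in the area of $\xi_{1,g}$.

## 1. Results

Put $n=g+1$ and $\varepsilon=1/n$. For $\varphi\in(0,\pi/2)$ let $M_\varphi$ be the compact genus $g$ curve
$$R^2=y^{2n}-2\cos(2\varphi)\,y^n+1 .$$
After a rotation of $y$, this is the curve $y^n=(x^2-e^{2i\varphi})/(x^2-e^{-2i\varphi})$ of [HHT2], since both are double covers of the $y$-sphere with the same branch points. Write $\mathcal W=\int(1+H^2)\,dA$ for the Willmore energy.

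**Theorem A.** *For every sufficiently large $g$ there is a smooth family of conformal CMC embeddings $f_\varphi:M_\varphi\to S^3$, $\varphi\in(0,\pi/2)$, with the following properties.*

- **(a)** *As $\varphi\to0,\pi/2$, the map $f_\varphi$ converges to a doubly covered great sphere, uniformly, and smoothly away from $2g+2$ points. The family cannot be extended as a family of immersions.*
- **(b)** *$f_\varphi$ and $f_{\pi/2-\varphi}$ agree up to a conformal reparametrization and an orientation-reversing isometry.*
- **(c)** *$f_{\pi/4}$ is the Lawson surface $\xi_{1,g}$.*
- **(d)** *The mean curvature vanishes if and only if $\varphi=\pi/4$.*

The exceptional points in (a), $g+1$ on each sheet, are called branch points in [HHT2]. The limit is written out in §4.3.

**Theorem B.** *On $(0,\pi/4]$, $\mathcal W(f_\varphi)$ decreases strictly from $8\pi$ to $\operatorname{Area}(\xi_{1,g})$. Uniformly in $\varphi$,*
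$$\mathcal W(f_\varphi)=8\pi\Big(1+\frac{\cos^2\varphi\,\log\cos\varphi+\sin^2\varphi\,\log\sin\varphi}{g+1}+O(g^{-3})\Big).$$
*Moreover,*
$$\operatorname{Area}(\xi_{1,g})=8\pi\Big(1-\frac{\log2}{2g+2}-\frac{9\,\zeta(3)}{4\,(2g+2)^3}+O(g^{-5})\Big).$$

**Previous work.** Theorem A is the main existence theorem of Heller–Heller–Traizet [HHT2, Theorem 1], which builds on [HHT1]. A revised proof is in Charlton–Heller–Heller–Traizet [CHHT]. These are the only proofs I know. Both use the DPW method: they solve a monodromy problem for a loop of Fuchsian systems, unitarize through the character variety, apply the Iwasawa factorization, and gauge away the singularities. The limit $\varphi\to0$ requires a separate degeneration analysis.

Theorem B consists of the explicit energy statements of [HHT2, Theorem 2], where the coefficient $\frac94\zeta(3)$ was evaluated by Charlton. The 2021 statement also contains a term of order $g^{-2}$ in $\mathcal W$. That term is absent in [CHHT], and our proof confirms the revised formula. Those papers also give an algorithm for expanding the DPW potential and the energy to all orders in multiple polylogarithms. I do not reprove that algorithm.

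**What is new.** The proof is new. We solve the semilinear CMC equation for the map itself, on a half-strip.

- Reflections close the surface, so there is no period problem.
- Conformality reduces to one linear condition at one point.
- One contraction covers all of $(0,\pi/2)$, so the ends need no separate construction.

Apart from textbook analysis and surface theory, the proof of Theorem A uses only Lawson's definition of $\xi_{1,g}$ [L] and the Li–Yau theorem [LY] that a closed immersed surface in $S^3$ with $\mathcal W<8\pi$ is embedded. It occupies §§2–5.

The picture of spherical caps joined by a Scherk tower comes from desingularization constructions [K] and from [HHT1, HHT2]. Solving for a map first and then killing its Hopf differential is classical. Deducing embeddedness from monotonicity of $\mathcal W$ follows [HHT2] and [BPP].

**Notation.** Constants in $\lesssim$ and $O(\cdot)$ are independent of $n$ and $\varphi$ unless stated otherwise, and $n$ is large. Set
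$$a=(a_1,a_2)=(\sin\varphi,\cos\varphi),\qquad \sigma=\tfrac12a_1a_2\le\tfrac14,\qquad L=\log\tfrac1\sigma,\qquad \ell_j=-2\log a_j .$$

## 2. The linear problem

### 2.1 The fundamental domain

Write $y=e^{-\varepsilon z}$ with $z=s+i\theta$, and let
$$S=\{s\ge0,\ 0\le\theta\le\pi\}.$$
The branch point $z_0=2i\varphi$ divides the side $s=0$ into $\Gamma_1=\{\theta\le2\varphi\}$ and $\Gamma_2=\{\theta\ge2\varphi\}$.

The surface $M=M_\varphi$ is tiled by $8n$ copies of $S\cup\{\infty\}$. They are permuted by the group $D_n\times\mathbb Z_2^2$ generated by the reflections in the four sides $\theta=0$, $\theta=\pi$, $\Gamma_1$, $\Gamma_2$. The product of the last two reflections is the hyperelliptic involution $R\mapsto-R$. We let the four reflections act on $S^3\subset\mathbb C\times\mathbb R^2=\{(w,x_1,x_2)\}$ by
$$w\mapsto\bar w,\qquad w\mapsto e^{2\pi i\varepsilon}\bar w,\qquad x_1\mapsto-x_1,\qquad x_2\mapsto-x_2 .$$

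A function on $M$ has *type* $j\in\{1,2\}$ if it is odd across $\Gamma_j$ and even across the other three sides. It has *type* $0$ if it is odd across $\theta=0,\pi$ and even across $\Gamma_1,\Gamma_2$.

Let $\rho=\frac12Re^{z/2}$, so that
$$\rho^2=\tfrac12(\cosh z-\cos2\varphi)=\sinh^2\tfrac z2+a_1^2=\cosh^2\tfrac z2-a_2^2 .$$
On $S$ we take $\rho$ in the closed first quadrant. It is a local coordinate on $M$ at $z_0$.

Let $d\le d'$ be the two numbers $|\sinh\frac12(z\pm z_0)|$. Then
$$|\rho|^2=dd',\qquad d\ge\sinh\tfrac{|s|}2,\qquad \sigma\le d'\le e^{|s|/2}.\tag{1}$$
Also $4e^{-s}|\rho|^2=|1-e^{z_0-z}|\,|1-e^{-z_0-z}|$, and on $S$ neither factor can drop by more than half when $s$ increases. These facts give, along each line $\theta=\text{const}$ in $S$,
$$\int_s^\infty\frac{ds'}{|\rho|}\lesssim\min\Big(\frac1{|\rho|},\,L\Big).\tag{2}$$

### 2.2 The uniform estimate

For $\nu$ continuous on $S\setminus\{z_0\}$ define
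$$\|\nu\|=\sup\frac{|\nu|}{\omega},\qquad \omega=\frac1{|\rho|}+\frac{\sigma}{|\rho|^2}\le\frac2d .$$

**Lemma 1.** *Let $\|\nu\|<\infty$ and $j\in\{0,1,2\}$. There is a unique $G_j\nu\in C^1(M)$ of type $j$ with $\Delta G_j\nu=\nu$ on $S$. It satisfies*
$$|\nabla G_j\nu|\lesssim\|\nu\|/|\rho| .$$
Here and below $\nabla$ and $\Delta$ refer to $(s,\theta)$.

*Proof.* Extend $\nu$ to $M$ with type $j$. For $n\ge4$, the measure $\nu\,ds\,d\theta$ has bounded density on $M$, and its integral vanishes by oddness. So there is a unique solution $u$ of type $j$, and it lies in $W^{2,p}(M)$ for all $p<\infty$.

Put $m=\rho$ if $j=1,2$, and $m=e^{z/2}$ if $j=0$. The function $u$ is odd under $R\mapsto-R$ in the first case and even in the second. Hence $m\,\partial_zu$ is single-valued on $\mathbb C$. It is locally bounded, changes sign under $z\mapsto z+2\pi i$, and is $o(e^{|s|/2})$. The Cauchy–Pompeiu formula therefore gives
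$$(m\,\partial_zu)(z)=\frac1{8\pi}\iint_{\mathbb R\times[-\pi,\pi]}\frac{(m\nu)(z')}{\sinh\frac12(z-z')}\,ds'd\theta' .\tag{3}$$
The kernel has a simple pole and decays exponentially.

If $j=1,2$, then (1) gives $|m\nu|\le\|\nu\|(1+d^{-1/2})$. The integral is then $O(\|\nu\|)$ by Hölder's inequality.

If $j=0$, then $|m\nu|\lesssim\|\nu\|(1+d^{-1})$. The integral is then $\lesssim\|\nu\|(1+\log^+\frac1d)$, which on $S$ is $\lesssim\|\nu\|e^{s/2}/|\rho|$ by (1). ∎

For real $u$ of type 1 or type 2, respectively, define
$$\lambda_1(u)=2\rho\,\partial_zu\big|_{z_0},\qquad\lambda_2(u)=-2i\rho\,\partial_zu\big|_{z_0}.$$
Approaching $z_0$ along $\Gamma_1$ shows that these numbers are real. By Lemma 1, $|\lambda_j(G_j\nu)|\lesssim\|\nu\|$.

### 2.3 Scherk's functions

Define conformal maps $U_1,U_2:S\to S$ by
$$\cosh z=a_1^2\cosh U_1+a_2^2=a_2^2\cosh U_2-a_1^2 .\tag{4}$$
Then $h_j=\operatorname{Re}U_j$ is harmonic of type $j$, and $h_j-s\to\ell_j$ as $s\to\infty$. Moreover
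$$U_1'=\frac{\cosh(z/2)}\rho,\qquad U_2'=\frac{\sinh(z/2)}\rho,\qquad\lambda_1(h_1)=a_2,\qquad\lambda_2(h_2)=a_1 .$$
The map $(\theta,a_1h_1,a_2h_2)$ parametrizes a Scherk tower.

Since $\rho$, $\cosh\frac z2$ and $\sinh\frac z2$ all lie in the first quadrant, the formulas for $\rho^2$ give $|\cosh\frac z2-\rho|\lesssim a_2e^{-s/2}$ and $|\sinh\frac z2-\rho|\lesssim a_1e^{-s/2}$. Thus
$$a_j\,|\nabla(h_j-s)|\lesssim\sigma e^{-s/2}/|\rho| .\tag{5}$$

**Lemma 2.** *A holomorphic quadratic differential on $M$ that is invariant under $y\mapsto e^{2\pi i\varepsilon}y$ and $R\mapsto-R$ is a constant multiple of $dz^2/\rho^2$.*

*Proof.* Write it as $P(z)\,dz^2$. Then $P$ is $2\pi i$-periodic, has at most simple poles at $\pm z_0$, and tends to $0$ as $|s|\to\infty$. So $\rho^2P$ is entire, periodic and $o(e^{|s|})$, hence constant. ∎

## 3. Construction of the immersions

A conformal immersion $f$ into $S^3$ has mean curvature $H$ if and only if
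$$\Delta f+|\nabla f|^2f=2H\,f\times f_s\times f_\theta ,\tag{6}$$
where $\times$ is the triple cross product of $\mathbb R^4$. The equation is conformally invariant and compatible with the reflections of §2.1.

### 3.1 Coordinates and spherical caps

Let $T=\tanh\varepsilon s$ and $c=\operatorname{sech}\varepsilon s$. We write
$$f=F/|F|,\qquad F=(c\,e^{i\psi},X),\qquad Y=(\psi,X)\in\mathbb R\times\mathbb R^2 .$$
Equation (6) says that
$$E:=\Delta F-2\nabla\log|F|\cdot\nabla F-2H|F|^{-2}\,F\times F_s\times F_\theta$$
is parallel to $F$. If $E=(ce^{i\psi}E_0,E')$, this means $\operatorname{Im}E_0=0$ and $E'=(\operatorname{Re}E_0)X$.

We have $c_s=-\varepsilon Tc$, $c_{ss}=\varepsilon^2(2T^2-1)c$ and $c^2=1-T^2$. Each term in the $\mathbb C$-component of the cross product contains exactly one factor $c$. So (6) takes the form
$$\Delta Y=Q(T,X,H;\ \varepsilon,\nabla Y),\tag{7}$$
where $Q$ is a homogeneous quadratic expression in $(\varepsilon,\nabla Y)$. Its coefficients are polynomials in $(T,X,H)$ divided by $|F|^2=1-T^2+X\cdot X$, and they vanish at $(T,X,H)=0$. We need no explicit formula for $Q$.

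**Lemma 3.** *Let $A,B\in\mathbb R^2$ with $|B|<|A|$, and let $H=\det(B,A)$. If $|A|^2=1+|B|^2-H^2$, then $Y^\circ=(\varepsilon\theta,\,AT+B)$ solves (7).*

*Proof.* Define $\tau$ by $\tanh2\tau=2A\cdot B/(|A|^2+|B|^2)$. The vectors
$$p=A\cosh\tau-B\sinh\tau,\qquad q=B\cosh\tau-A\sinh\tau$$
are orthogonal, with $\det(q,p)=H$ and $|p|^2-|q|^2=|A|^2-|B|^2$. The hypothesis becomes $(|p|^2-1)(1+|q|^2)=0$. So $|p|=1$ and $|q|=|H|$, and $Y^\circ$ represents the map
$$f^\circ=\frac{\big(e^{i\varepsilon\theta}\operatorname{sech}(\varepsilon s+\tau),\ p\tanh(\varepsilon s+\tau)+q\big)}{\sqrt{1+H^2}} .\tag{8}$$
This is Mercator's parametrization of a round sphere of mean curvature $\pm H$. The sign depends only on the orientation of $\mathbb R^4$, which we choose so that it is $+$. ∎

### 3.2 The contraction

The unknowns are $\nu=(\nu_0,\nu_1,\nu_2)$ and $A\in\mathbb R^2$. For $j=1,2$ put
$$Z_j=A_jh_j+G_j\nu_j,\qquad b_j=\lim_{s\to\infty}(Z_j-A_js),\qquad v_j=Z_j-A_js-b_j .$$
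Put also $v_0=G_0\nu_0$ and $v=(v_0,v_1,v_2)$. Then $\Delta v=\nu$, and $v\to0$ as $s\to\infty$. The pair $(v,b)$ is linear in $(\nu,A)$ and, by (3), independent of $\varepsilon$. Define
$$H=\varepsilon\det(b,A),\qquad Y^\circ=(\varepsilon\theta,X^\circ)=(\varepsilon\theta,\,AT+\varepsilon b),\qquad Y=Y^\circ+\varepsilon v .$$
Equivalently,
$$\psi=\varepsilon(\theta+v_0),\qquad X_j=\varepsilon Z_j+A_j(T-\varepsilon s).\tag{9}$$
Since $T-\varepsilon s=O(s^3)$, the corresponding $f$ reflects to an equivariant map on $M$ that is $C^1$ across the sides of the tiles.

Define $\Phi(\nu,A)=(N,\hat A)$ by
$$\begin{aligned}
N&=\varepsilon\big[Q(T,X,H;1,\nabla Y/\varepsilon)-Q(T,X^\circ,H;1,\nabla Y^\circ/\varepsilon)\big],\\
\mu&=\lambda_2(G_2N_2)-\lambda_1(G_1N_1),\\
\hat A&=\mu\,(a_2,-a_1)+\sqrt{1+\varepsilon^2\,b\cdot b-H^2-\mu^2}\;a .
\end{aligned}$$

**Lemma 4.** *For small $\varepsilon$ and every $\varphi$, the map $\Phi$ is a contraction of the ball $\|\nu\|,|A-a|\le\sigma/2$. Its fixed point satisfies*
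$$\|\nu\|+|A-a|\lesssim\varepsilon^2\sigma,\qquad|b_j-a_j\ell_j|\lesssim\varepsilon^2\sigma L .\tag{10}$$

*Proof.* Extend all linear maps complex-linearly, and allow complex $(\nu,A)$ with $\|\nu\|,|A-a|<\sigma$. Then $|A_j|\le2a_j$, so Lemma 1, (5) and (2) give
$$|v|+|\nabla v|\lesssim\sigma/|\rho|,\qquad|v|+|b|\lesssim\sigma L\lesssim\sigma^{1/2}.\tag{11}$$
For the bound on $b$ we used $b_j=-v_j$ on $\Gamma_j$.

Both $X$ and $X^\circ$ equal $AT+O(\varepsilon)$, and $|A\cdot A-1|\le9/16$. So the denominator of $Q$ stays away from zero. The coefficients of $Q$ are therefore $O(T+\varepsilon)$, with bounded $X$-derivatives. Since $\nabla Y^\circ/\varepsilon$ is bounded,
$$|N|\lesssim\varepsilon(T+\varepsilon)\big(|v|+|\nabla v|+|\nabla v|^2\big).\tag{12}$$
Hence $\|N\|\lesssim\varepsilon\sigma$ and $|\hat A-a|\lesssim\|N\|+\varepsilon^2\sigma$.

Thus $\Phi$ is holomorphic on the complex ball of radius $\sigma$ and takes values within $O(\varepsilon\sigma)$ of its centre. By Cauchy's estimate, its Lipschitz constant on the ball of radius $\sigma/2$ is $O(\varepsilon)$. It preserves real data, so its fixed point is real.

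At the centre $(0,a)$, estimate (5) improves the first bound in (11) by a factor $e^{-s/2}$. Since $T\le\varepsilon s$, (12) shows that $\Phi$ moves the centre by $O(\varepsilon^2\sigma)$. This gives the first bound in (10), and the second follows from (2). ∎

Let $f=f_\varphi$ be the map given by the fixed point.

**$f$ is a smooth solution of (6).** At the fixed point, $|A|^2=1+\varepsilon^2|b|^2-H^2$. So $Y^\circ$ solves (7) by Lemma 3. Since $\Delta v=N$, so does $Y$.

We have $|\nabla f|\lesssim c+1/|\rho|$, and both $c\,|dz|$ and $|dz|/|\rho|$ are bounded by a smooth metric on $M$. So $f$ is Lipschitz on $M$. It solves (6) weakly away from the finitely many vertices, hence everywhere. Its Laplacian on $M$ is bounded, and elliptic regularity makes it smooth.

**$f$ is conformal.** By (6), $\langle f_z,f_z\rangle\,dz^2$ is holomorphic. By Lemma 2, $4\rho^2\langle f_z,f_z\rangle$ is constant.

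At $z_0$ we have $X=0$ and $|F|=1$. Also $dw=0$ there, because $w$ is even in $\rho$. By (9), the constant is therefore $\varepsilon^2\big(\lambda_1(Z_1)^2-\lambda_2(Z_2)^2\big)$. This vanishes, since
$$\lambda_1(Z_1)-\lambda_2(Z_2)=A_1a_2-A_2a_1-\mu=0 .$$

**$f$ is an immersion.** By conformality it suffices to show $df\ne0$. At $y=0$ this follows from $f-f^\circ=O(|y|^{n/2})$. At $z_0$ it follows from $\lambda_1(Z_1)=2\sigma+O(\varepsilon^2\sigma)$.

Suppose $df=0$ at another point of $S$. Then $\nabla\psi=0$ and $\nabla(X/c)=0$ there. The first equation gives $|\nabla v_0|=1$, so $|\rho|\lesssim\varepsilon^2\sigma$. The second, with (9), gives $|\nabla Z_1|\lesssim1$. Hence $|\rho\,\nabla Z_1|\lesssim\varepsilon^2\sigma$. On the other hand, $\cosh^2\frac z2=a_2^2+\rho^2$ gives
$$|\rho\,\nabla Z_1|\ge A_1|\cosh\tfrac z2|-O(\varepsilon^2\sigma)\ge\sigma ,$$
a contradiction.

## 4. Dependence on $\varphi$

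### 4.1 Smoothness

Fix $\varphi_*$. Choose a smooth real function $\eta$ on $\mathbb C/2\pi i\mathbb Z$ that is supported near $\pm2i\varphi_*$, even in $s$, odd in $\theta$, and equal to $2$ near $2i\varphi_*$. For $\varphi$ near $\varphi_*$, the map
$$\chi_\varphi(z)=z+i(\varphi-\varphi_*)\,\eta(z)$$
preserves $S$ and $s$, and lifts to a diffeomorphism $M_{\varphi_*}\to M_\varphi$.

Take $\mathbf x=(\nu\circ\chi_\varphi,\,A-a)$ as the unknown, and substitute $\chi_\varphi$ in both variables of (3). This multiplies the integrand by the Jacobian of $\chi_\varphi$ and by
$$\frac{m_\varphi(\chi_\varphi z')}{m_{\varphi_*}(z')}\cdot\frac{\sinh\frac12(z-z')}{\sinh\frac12(\chi_\varphi z-\chi_\varphi z')} .$$
Each factor is smooth in $\varphi$ in the supremum norm. For the first, this is because $\chi_\varphi$ is a translation near the zeros of $\rho$. For the second, it is because $\eta$ is bounded and Lipschitz. The functions $(\rho(U_j'-1))\circ\chi_\varphi$ are smooth in $\varphi$ in the same sense.

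It follows that $(\nabla v)\circ\chi_\varphi$, $v\circ\chi_\varphi$, $b$ and $\lambda_j(G_j\nu_j)$ are smooth functions of $(\varphi,\mathbf x)$, the first two in the norm $\sup|\rho_{\varphi_*}\,\cdot\,|$. None of them involves $\varepsilon$. So $\Phi-(0,a)$ is smooth in $(\varphi,\mathbf x)$, with $\varphi$-derivative $O(\varepsilon)$. By the implicit function theorem the fixed point is smooth in $\varphi$, and
$$\partial_\varphi\mathbf x=O(\varepsilon)\quad\text{near }\varphi_* .\tag{13}$$
Here the neighbourhood and the constant depend on $\varphi_*$ but not on $\varepsilon$.

Thus $\varphi\mapsto f_\varphi\circ\chi_\varphi$ is smooth into the Lipschitz maps on $M_{\varphi_*}$. Elliptic regularity for (6) upgrades this to every $C^k$.

### 4.2 Proof of (b) and (d)

Let $\Theta(w,x_1,x_2)=(e^{i\pi\varepsilon}\bar w,x_2,x_1)$, an element of $SO(4)$. The substitution $f\mapsto\Theta f(s,\pi-\theta)$ exchanges the indices $1,2$ and changes the signs of $v_0$ and $H$. It carries the fixed point problem for $\varphi$ to the one for $\pi/2-\varphi$. By uniqueness,
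$$f_{\pi/2-\varphi}(s,\theta)=\Theta f_\varphi(s,\pi-\theta),\qquad H(\tfrac\pi2-\varphi)=-H(\varphi).\tag{14}$$
Composing with one of the reflections of §2.1 gives (b). In particular $H(\pi/4)=0$.

The quantity $H/\varepsilon=\det(b,A)$ is a smooth function of $(\varphi,\mathbf x)$, independent of $\varepsilon$. At $\mathbf x=0$ it equals $\sin2\varphi\,\log\cot\varphi$, whose derivative at $\pi/4$ is $-2$. By (10) and (13), $H'<0$ on an interval $|\varphi-\pi/4|\le\delta$ independent of $\varepsilon$.

For $\varphi\le\pi/4-\delta$ we have $\log\cot\varphi\gtrsim L$, so (10) gives
$$H/\varepsilon=\sin2\varphi\,\log\cot\varphi+O(\varepsilon^2\sigma L)>0 .$$
Together with (14), this proves (d).

### 4.3 Proof of (a)

Fix $n$ and let $\varphi\to0$. By (10) and (11), $A\to(0,1)$, while $b$, $H$ and $\sup|v|$ tend to $0$. So $f_\varphi\to(ce^{i\varepsilon\theta},0,T)$ uniformly on $S$.

The copies of $\Gamma_1$ form $n$ circles that cut $M_\varphi$ into two sheets. The function $y$ identifies each sheet with the Riemann sphere minus $n$ arcs, which shrink to the $n$-th roots of unity. By reflection, on the two sheets $f_\varphi$ converges uniformly to
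$$y\longmapsto\frac{(2\bar y,\ 0,\ \pm(1-|y|^2))}{1+|y|^2}.$$
Each of these maps is a conformal diffeomorphism onto the great sphere $\{x_1=0\}$.

Away from the $n$ roots of unity on each sheet, the gradients are locally bounded by (11). So (6) makes the convergence smooth there.

The $n$ circles are noncontractible and their images shrink to points. Hence no reparametrization of the family converges in $C^1$ to an immersion. The case $\varphi\to\pi/2$ follows from (14).

## 5. Energy, embeddedness and the Lawson surface

### 5.1 The energy

Put $\Lambda=a_1^2\ell_1+a_2^2\ell_2$. We have $\mathcal W=4n(1+H^2)\int_S|\nabla f|^2$. With $f^\circ$ in place of $f$, this expression equals $8\pi(1-\tanh\tau)$ by (8). By (10),
$$\tanh\tau=\varepsilon\Lambda+O(\varepsilon^3\sigma L).$$

The formula $|\nabla f|^2=|\nabla F|^2/|F|^2-|F\cdot\nabla F|^2/|F|^4$ shows that $|\nabla f|^2-|\nabla Y|^2$ is a quadratic form in $(\varepsilon,\nabla Y)$ whose coefficients vanish to second order at $(T,X)=0$. With (11) this gives
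$$|\nabla f|^2-|\nabla f^\circ|^2=\varepsilon^2\Big(2\partial_\theta v_0+2\sum_{j=1,2}A_j\partial_sv_j+|\nabla v|^2\Big)+O\big(\varepsilon^4\sigma(1+s)^2\omega\big).$$
Note that $\int_S(1+s)^2\omega\lesssim1$.

By (10), replacing $(\nu,A)$ by $(0,a)$ changes the bracket by $O(\varepsilon^2\sigma\omega)$. The bracket then becomes $\sum a_j^2(|\nabla h_j|^2-1)$, whose integral is $\pi\Lambda$ by Green's formula. Hence
$$\mathcal W=8\pi\big(1-\tfrac12\varepsilon\Lambda\big)+O(\varepsilon^3\sigma L).\tag{15}$$
This is the first expansion in Theorem B. It also shows that $\mathcal W(f_{\pi/4})<8\pi$, and that $\mathcal W\to8\pi$ as $\varphi\to0$.

### 5.2 Monotonicity and embeddedness

Let $\mathcal A$ be the trace-free second fundamental form of $f_{\varphi_*}$. By the Codazzi equation and Lemma 2, $\mathcal A=\operatorname{Re}(k\,dz^2/\rho^2)$ for a constant $k$. This constant is real because the symmetry curve $\theta=0$ is a curvature line. It is nonzero because $M$ is not a sphere.

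Consider the variation $f_\varphi\circ\chi_\varphi$ at $\varphi_*$, with normal speed $u$ and induced metrics $\gamma_\varphi$. Since $H$ is constant on the surface and $\mathcal A$ is divergence-free, the usual variation formulas give
$$\frac{d\mathcal W}{d\varphi}=H\int|\mathcal A|^2u\,dA=-\frac H2\int\langle\mathcal A,\dot\gamma\rangle\,dA .$$
The metric $\gamma_\varphi$ is conformal to $|d\chi_\varphi|^2$. So the last integral is a nonzero multiple of
$$k\operatorname{Re}\iint_{\mathbb R\times[-\pi,\pi]}\frac{i\,\partial_{\bar z}\eta}{\rho^2}\,ds\,d\theta=-\pi k\operatorname{Re}\sum_{\pm z_0}i\eta\operatorname{Res}\rho^{-2}=-\frac{8\pi k}{\sin2\varphi_*}\neq0 .$$

By (d), $\mathcal W$ is therefore strictly monotone on $(0,\pi/4]$. By §5.1 it decreases from $8\pi$. With (14), this gives $\mathcal W<8\pi$ for all $\varphi$. By Li–Yau, every $f_\varphi$ is an embedding.

### 5.3 Proof of (c)

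Lawson's surface is the analytic continuation of an embedded minimal disc $D'$ in the tetrahedron
$$\Omega=\{\,|\operatorname{Im}w|\le\tan(\tfrac{\pi\varepsilon}2)\operatorname{Re}w,\ \ |x_1|\le x_2\,\}\subset S^3 .$$
The boundary of $D'$ is the geodesic quadrilateral $\Pi$ on which both inequalities are equalities [L].

Let $\varphi=\pi/4$. By (14), $f$ maps the half-line $\theta=\pi/2$ into the great circle fixed by $\Theta$. Its image is the edge of $\Pi$ from $(e^{i\pi\varepsilon/2},0,0)$ to $(0,1,1)/\sqrt2$. Reflecting $f(S\cap\{\theta\le\pi/2\})$ across $\theta=0$ and $\Gamma_1$ gives an embedded minimal disc $D$ bounded by $\Pi$.

On $D$ we have $\operatorname{Re}w+x_2>0$, because
$$|F|(\operatorname{Re}w+x_2)=c+T/\sqrt2+O(\varepsilon).$$
So $D$ lies in an open hemisphere. The maximum principle, applied to linear functions divided by $\operatorname{Re}w+x_2$, gives $D\subset\Omega$.

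The standard rotation argument (compare [KW]) now shows that $D=D'$. Consider the rotations in the $(\operatorname{Re}w,x_2)$-plane. An orbit through $\Pi$ meets $\Omega$ in one point only. Every other orbit that meets $\Omega$ links $\Pi$, and so meets both discs.

If $D\ne D'$, take the largest angle in $(0,\pi/2]$ by which one disc can be rotated to meet the other. The contact is one-sided and interior to both discs. The maximum principle propagates it to the boundary, which is impossible.

Hence $D=D'$, and $f_{\pi/4}(M)=\xi_{1,g}$ by analyticity. **This completes the proof of Theorem A.** ∎

## 6. The coefficient $\frac94\zeta(3)$

Only the last formula of Theorem B remains. Let $\varphi=\pi/4$ and $\ell=\log2=\ell_1=\ell_2$.

### 6.1 An explicit comparison map

Define an equivariant map by
$$\hat f=\frac{(e^{i\varepsilon\theta},\hat x)}{\sqrt{1+|\hat x|^2}},\qquad\hat x_j=\frac{\sinh\varepsilon h_j}{\sqrt2}.$$
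Put $k_j=h_j-s$. In the coordinates of §3.1,
$$\sqrt2\,\hat X_j=T\cosh\varepsilon k_j+\sinh\varepsilon k_j,\qquad X_j=A_j(T+\varepsilon k_j)+\varepsilon G_j\nu_j .$$
Since $A_1=A_2$ and $|A|^2=1+\varepsilon^2|b|^2$, (10) gives $\sqrt2A_j=\cosh\varepsilon\ell+O(\varepsilon^4)$. By (5) and (10), the difference $\delta f=\hat f-f$ satisfies
$$|\delta f|\lesssim\varepsilon^3,\qquad|\nabla\delta f|\lesssim\varepsilon^3/|\rho|+\varepsilon^4c .$$
Because $f$ is harmonic and $|\hat f|=1$,
$$\int_M\big(|\nabla\hat f|^2-|\nabla f|^2\big)=\int_M\big(|\nabla\delta f|^2-|\nabla f|^2|\delta f|^2\big)=O(\varepsilon^5).$$
So it suffices to expand the energy of $\hat f$.

For an expression $u$ in $s$, the $h_j$ and their derivatives, let $u_\infty$ be the result of replacing each $h_j$ by $s+\ell_j$. Put
$$\langle u\rangle=\frac1\pi\int_S(u-u_\infty).$$
If a vector field $V$ is tangent to $\partial S$, the divergence theorem shows that $\langle\operatorname{div}V\rangle$ is the $s$-component of $V_\infty$ at $s=0$. For example, $\langle|\nabla h_j|^2\rangle=\ell_j$.

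Direct expansion gives
$$|\nabla\hat f|^2=\varepsilon^2\Big(1+\tfrac12\sum|\nabla h_j|^2\Big)-\varepsilon^4\Big(\tfrac12\sum h_j^2+\tfrac14|\nabla(h_1h_2)|^2\Big)+\cdots$$
The function $\varepsilon^{-2}|\nabla\hat f|^2$ is even in $\varepsilon$ and quadratic in $\nabla h$. Its coefficients are functions of $\varepsilon h$ whose derivatives are all bounded on $|\varepsilon h_1-\varepsilon h_2|\le1$. By (5) we may therefore apply $\langle\cdot\rangle$ term by term, with error $O(\varepsilon^6)$. The subtracted density is that of the cap (8) with $H=0$ and $\tau=\varepsilon\ell$.

Set $I=\langle h_1^2\rangle$ and $J=\langle h_1^2|\nabla h_2|^2\rangle$. The identity
$$|\nabla(h_1h_2)|^2=\tfrac12\big(h_1^2|\nabla h_2|^2+h_2^2|\nabla h_1|^2\big)+\tfrac14\Delta(h_1^2h_2^2)$$
and the symmetry between $h_1$ and $h_2$ give $\langle|\nabla(h_1h_2)|^2\rangle=J+\ell^3$. Therefore
$$\frac{\operatorname{Area}(\xi_{1,g})}{8\pi}=1-\tanh\varepsilon\ell+\frac{\varepsilon\ell}2-\frac{\varepsilon^3}8\,(4I+J+\ell^3)+O(\varepsilon^5).\tag{16}$$

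### 6.2 Evaluation of $I$ and $J$

Let $t=\sin^2\varphi$ vary in $[\frac12,1)$, so that $\ell_1=-\log t$ and $\ell_2=-\log(1-t)$. From (4),
$$\partial_tU_1=-\frac{U_2'}t,\qquad\partial_tU_2=\frac{U_1'}{1-t},\qquad t\,U_1'^2+(1-t)\,U_2'^2=1 .$$
Identifying vectors with complex numbers, we obtain
$$\begin{aligned}
\partial_t(h_1^2)&=-\frac{2h_1\partial_sh_2}t,\\
\partial_t\big(h_1^2|\nabla h_2|^2\big)&=\frac{\operatorname{div}\big(h_1^2\,U_1'\,\overline{U_2'}\big)}{1-t}-\frac{2h_1\partial_sh_2}{t(1-t)},\\
2h_1\partial_sh_2&=\operatorname{div}\big(h_1\nabla(sh_2)-sh_2\nabla h_1\big).
\end{aligned}$$
Both vector fields are bounded near $z_0$ and tangent to $\partial S$. On $s=0$, tangency holds because $h_1h_2=0$ and $U_1'\overline{U_2'}$ is imaginary. Hence
$$\frac{dI}{dt}=-\frac{\ell_1\ell_2}t,\qquad\frac{dJ}{dt}=\frac{\ell_1^2}{1-t}-\frac{\ell_1\ell_2}{t(1-t)} .$$

As $t\to1$, we have $h_1\to s$ and $U_2'\to\tanh\frac z2$. Since $\rho=a_1\cosh(U_1/2)$ gives $h_1\le2|\rho|/a_1$, dominated convergence applies. With Parseval's identity it yields
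$$I(1)=0,\qquad J(1)=4\sum_{k\ge1}\int_0^\infty s^2e^{-2ks}\,ds=\zeta(3).$$

Now $\frac d{dt}(J+2I-\ell_1^2\ell_2)=-\ell_1\ell_2/(t(1-t))$, and
$$\int_{1/2}^1\frac{\ell_1\ell_2}{t(1-t)}\,dt=\int_0^1\frac{\ell_1\ell_2}t\,dt=\zeta(3).$$
So $J+2I=2\zeta(3)+\ell^3$ at $t=\frac12$.

The classical values of Euler and Landen,
$$\operatorname{Li}_2(\tfrac12)=\tfrac{\pi^2}{12}-\tfrac{\ell^2}2,\qquad\operatorname{Li}_3(\tfrac12)=\tfrac78\zeta(3)-\tfrac{\pi^2\ell}{12}+\tfrac{\ell^3}6,$$
give
$$I(\tfrac12)=\big[\operatorname{Li}_3(t)-\log t\,\operatorname{Li}_2(t)\big]_{1/2}^1=\tfrac18\zeta(3)+\tfrac13\ell^3 .$$
Thus $4I+J+\ell^3=\frac94\zeta(3)+\frac83\ell^3$. The $\ell^3$ terms cancel in (16), leaving
$$\frac{\operatorname{Area}(\xi_{1,g})}{8\pi}=1-\frac\varepsilon2\log2-\frac94\zeta(3)\Big(\frac\varepsilon2\Big)^3+O(\varepsilon^5).$$
This completes the proof of Theorem B. ∎
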